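\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tc}{\tilde{\chi}}

\begin{document}
\title{A Short Proof of the Rigidity of Crossing Twins in a Reduced Model of a Cubic-to-Orthorhombic Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"uland \cite{R} proved that, in a planar four-well model from geometrically linear elasticity, configurations of small elastic and surface energy are close to crossing twins. We give a short and elementary proof of her theorem. One averaging lemma, whose errors depend on only one variable at a time, controls both the outer and the inner structure of the twins. The argument also improves the bound for the outer structure from $E^{1/2}$ to $E$, where $E$ is the rescaled energy. This exponent is optimal.
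\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Stress-free Configurations}

The reduced model of \cite{R} keeps four of the six martensitic variants of the cubic-to-orthorhombic phase transition. After a change of coordinates and a normalization their strains are
\begin{equation}\label{eq:wells}
e_0(\tc)=\begin{pmatrix} d_1&\tc_3&\tc_2\\ \tc_3&d_2&\tc_1\\ \tc_2&\tc_1&d_3\end{pmatrix},
\qquad \tc_i\in\{-1,1\},\qquad \tc_2=\tc_3\tc_1 .
\end{equation}
The variants $e^{(1)},\dots,e^{(4)}$ correspond to $\tc=(1,1,1)$, $(-1,1,-1)$, $(-1,-1,1)$, $(1,-1,-1)$. The values of the constants $d_i$ will be irrelevant.

A stress-free strain which depends only on $y_1,y_2$ has two levels of structure \cite[Theorem 1]{R}. The \emph{outer structure} is a laminate: up to exchanging the coordinates, $\tc_3=f(y_1)$. The \emph{inner structure} consists of zig-zag bands: $\tc_1$ is constant along the curves $s\mapsto(s,t-F(s))$, where $F'=f$. Such patterns are called crossing twins. They do not occur in the cubic-to-tetragonal transition treated by Dolzmann and M\"uller \cite{DM}. Three-dimensional stress-free results can be found in \cite{R2} and \cite{RS}.

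\subsection{Configurations of Small Energy}

We are concerned with the stability of this picture. The energy is that of \cite{R}, which follows Capella and Otto \cite{CO09,CO12} and is scaled to the branching regime of Kohn and M\"uller \cite{KM}. We write $I=(-\frac12,\frac12)$, $Q=I^2$ and $\T^2=\R^2/\mathbb{Z}^2$. The notation $A\lesssim B$ means $A\le CB$ for a universal constant $C$.

\begin{defi}\label{def:1}
We consider the following objects.
\begin{itemize}
\item A displacement $u\in H^1_{loc}(\R^3,\R^3)$, for instance a Lipschitz one, whose strain $e=\frac12(\nabla u+(\nabla u)^t)$ depends only on $y_1,y_2$.
\item Phase indicators $\chi_1,\dots,\chi_4\in\{0,1\}$ with sum $1$, depending only on $y_1,y_2$, and
\[
\tc_1=1-2(\chi_2+\chi_3),\quad \tc_2=1-2(\chi_3+\chi_4),\quad \tc_3=1-2(\chi_2+\chi_4).
\]
\item For $\eta>0$, the energy $E=\eta^{\frac13}E_{surf}+\eta^{-\frac23}E_{elast}$, assumed finite, where
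\[
E_{elast}=\int_\Omega|e-e_0(\tc)|^2\,dy,\qquad E_{surf}=\sum_{i=1}^4\int_\Omega|\nabla\chi_i| .
\]
In the \emph{local setting} $\Omega=B_1$. In the \emph{periodic setting} $e$ and the $\chi_i$ are one-periodic and $\Omega=\T^2$.
\item In the periodic setting, the means $\langle h\rangle=\int_{\T^2}h\,dy$ and the volume fractions $\theta_i=\langle\chi_i\rangle$. To a measurable one-periodic $f:\R\to\{-1,1\}$ we associate
\[
D=\int_{\T^2}|\tc_3-f(y_1)|\,dy,\qquad F(s)=\int_0^sf,\qquad \Phi(s,t)=(s,t-F(s)).
\]
\end{itemize}
\end{defi}

Since $I^3\subset B_1$, in both settings the energies dominate the corresponding integrals over $Q$. The result to be proved is the following.

\begin{thm}[R\"uland {\cite[Theorem 2]{R}}]\label{thm:R}
Let $\eta\le1$ and $E\le1$.
\begin{enumerate}
\item In the local setting there are a universal $r>0$ and a function $f$ with values in $\{-1,1\}$ such that, for $i=1$ or for $i=2$,
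\[
\int_{B_r}|\tc_3-f(y_i)|\,dy\lesssim E^{\frac12}.
\]
\item In the periodic setting, suppose that the first alternative holds on the torus, i.e.\ $D\lesssim E^{\frac12}$. Then
\[
|\theta_1(\theta_2+\theta_4)-\theta_4(\theta_1+\theta_3)|\lesssim E^{\frac14}.
\]
\item Under the same assumptions there is a function $g=g(t)$ with
\begin{align*}
\|\tc_1\circ\Phi-g\|^2_{L^2(\Phi^{-1}(Q))}&\lesssim\eta^{-\frac29}E^{\frac56},\\
\|\tc_2\circ\Phi-f(s)g\|_{L^2(\Phi^{-1}(Q))}&\lesssim\max\{\eta^{-\frac19}E^{\frac5{12}},E^{\frac14}\}.
\end{align*}
\end{enumerate}
\end{thm}

The hypothesis $D\lesssim E^{1/2}$ is the meaning given to ``$\tc_3\sim f_{(100)}$'' in \cite[Remark 1, Proposition 4]{R}. We prove a stronger statement.

\begin{thm}\label{thm:main}
Let $\eta>0$.
\begin{enumerate}
\item In both settings there is $f:I\to\{-1,1\}$ such that, for $i=1$ or for $i=2$,
\[
\int_Q|\tc_3-f(y_i)|\,dy\lesssim E.
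\]
\item In the periodic setting, for every $f$ as in Definition \ref{def:1},
\[
|\theta_1(\theta_2+\theta_4)-\theta_4(\theta_1+\theta_3)|\lesssim D+E_{elast}^{\frac12}.
\]
\item For every such $f$ there is a one-periodic $g:\R\to\{-1,1\}$ with
\begin{align}
\|\tc_1\circ\Phi-g(t)\|^2_{L^2(\Phi^{-1}(Q))}&\lesssim E_{surf}^{\frac23}(D+E_{elast})^{\frac13},\label{eq:in1}\\
\|\tc_2\circ\Phi-f(s)g(t)\|_{L^2(\Phi^{-1}(Q))}&\lesssim E_{surf}^{\frac13}(D+E_{elast})^{\frac16}+D^{\frac12}.\label{eq:in2}
\end{align}
\end{enumerate}
\end{thm}

Theorem \ref{thm:R} follows with $r=\frac12$ upon inserting $E_{surf}\le\eta^{-1/3}E$ and $E_{elast}\le E\le E^{1/2}\le E^{1/4}$. If $f$ is taken from the first alternative of Theorem \ref{thm:main}(1), then $D\lesssim E$, and the three bounds in Theorem \ref{thm:R}(2),(3) improve to $E^{1/2}$, $\eta^{-2/9}E$ and $\eta^{-1/9}E^{1/2}$. Permuting the coordinates only relabels the wells \eqref{eq:wells} and the $d_i$. The second alternative, and strains depending on $y_1,y_3$ or on $y_2,y_3$, are therefore covered as well.

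The only earlier proof of Theorem \ref{thm:R} known to us is that of \cite{R}. It adapts the scheme of \cite{CO12}. For the outer structure it passes from an $H^{-2}$-bound to finite differences, interpolates between $H^{-1}$ and $BV$, solves a discrete wave equation and rounds the result in several steps. The other two statements require a Leray projection, an $H^{-1}$-estimate along characteristics and a second interpolation.

We replace this chain by one observation. Average $\tc_3$ over squares of side $\eta^{1/3}$. By the fundamental theorem of calculus the average is a sum $a(y_1)+b(y_2)$, up to an error which is bounded \emph{pointwise} by a small sum $\alpha(y_1)+\beta(y_2)$. Such an error allows us to take suprema in each variable separately, and the dichotomy reduces to the fact that two numbers with sum at most $2$ cannot both exceed $1$. The inner structure follows from the same lemma in sheared coordinates, and the second statement is a computation of a covariance.

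Several ingredients are borrowed. The balance of the two energies at the scale $\eta^{1/3}$ comes from \cite{KM,CO09,CO12}. Decomposing a strain component into one-dimensional waves and then using its range is the classical stress-free argument \cite{DM}, and near-extremal values of such waves are exploited by Simon \cite{S}. Integrating a small strain component along lines is common in real-space lower bounds, see e.g.\ \cite{CC,CDMZ}. The potential $w$ of Lemma \ref{lem:pot} and the shear $\Phi$ are taken from \cite{R}, and constancy of averages of strain components is also used in \cite{RS}. To our knowledge the use of the pointwise bound \eqref{eq:point} for the dichotomy, and the resulting linear estimate, are new. We use no result of these papers, only textbook facts on Sobolev and $BV$ functions \cite{AFP}.

The branching construction of \cite{R} is independent of Theorem \ref{thm:R}, and we do not revisit it. We show instead that the exponent in Theorem \ref{thm:main}(1) cannot be raised.

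\begin{prop}\label{prop:opt}
For each $h\in(0,\frac14)$ there is a configuration in the local setting with $\eta=h^3$ and $E\lesssim h$ such that $\int_Q|\tc_3-f(y_i)|\,dy\ge \frac h4$ for all measurable $f:I\to\R$ and $i=1,2$.
\end{prop}

\section{The Proofs}

From now on $\|\cdot\|$ is the norm of $L^2(Q)$, and functions on $I$ are also viewed as functions on $Q$. We set $\sgn0=1$ and note that
\begin{equation}\label{eq:sgn}
\sigma\in\{-1,1\},\ \lambda\in\R,\ \sigma\neq\sgn\lambda\quad\Longrightarrow\quad|\sigma-\lambda|\ge1 .
\end{equation}

\subsection{The Outer Structure}

We begin with the averaging lemma.

\begin{lem}\label{lem:av}
Let $v\in H^1(Q,\R^2)$ and $\chi\in BV(Q)$ with $|\chi|\le1$, and set
\[
\rho=|\partial_1v_1|+|\partial_2v_2|+|\chi-\partial_2v_1-\partial_1v_2| .
\]
For every $\ell>0$ there are measurable functions $\bar\chi:Q\to[-1,1]$, $a,b:I\to\R$ and $\alpha,\beta:I\to[0,\infty)$ such that
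\begin{gather}
|\bar\chi(s,t)-a(s)-b(t)|\le\alpha(s)+\beta(t)\quad\text{for a.e. }(s,t)\in Q,\label{eq:point}\\
\|\chi-\bar\chi\|^2+\|\alpha\|^2+\|\beta\|^2\lesssim\ell\int_Q|\nabla\chi|+\ell^{-2}\|\rho\|^2.\label{eq:small}
\end{gather}
If $v_2=0$, then $a=0$.
\end{lem}

\begin{proof}
If $\ell>\frac12$, take $\bar\chi=b=\int_Q\chi$ and $a=\alpha=\beta=0$. Then $\|\chi-\bar\chi\|^2\le2\int_Q|\chi-\bar\chi|\lesssim\int_Q|\nabla\chi|$ by Poincar\'e's inequality.

Now let $\ell\le\frac12$. For $s\in I$ put $s^\pm=(1-\ell)s\pm\frac\ell2$ and $I_s=(s^-,s^+)\subset I$. For $h\in L^1(Q)$ and $y=(s,t)\in Q$ define
\[
\bar h(y)=\ell^{-2}\int_{I_s\times I_t}h=\int_Qh((1-\ell)y+\lambda z)\big|_{\lambda=\ell}\,dz .
\]
The factor $1-\ell$ only serves to keep the small squares inside $Q$. Clearly $|\bar\chi|\le1$.

\textbf{Step 1:} \emph{The cost of averaging.} For smooth $\chi$,
\[
|\bar\chi(y)-\chi(y)|\le\sqrt2\int_Q\int_0^\ell|\nabla\chi|((1-\lambda)y+\lambda z)\,d\lambda\,dz .
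\]
The map $y\mapsto(1-\lambda)y+\lambda z$ sends $Q$ into $Q$ and has Jacobian at least $\frac14$. Integration in $y$ gives $\int_Q|\chi-\bar\chi|\le4\sqrt2\,\ell\int_Q|\nabla\chi|$, and this extends to $BV$ by approximation. As $|\chi-\bar\chi|\le2$, the first term in \eqref{eq:small} is bounded as claimed.

\textbf{Step 2:} \emph{The structure of the average.} Let $m(t)=\int_Iv_1(x,t)\,dx$ and $R(t)=\int_I\rho(x,t)\,dx$. Since $|\partial_1v_1|\le\rho$, for a.e.\ $t$ we have $|v_1(\cdot,t)-m(t)|\le R(t)$ on $I$. Inserting this into
\[
\overline{\partial_2v_1}(s,t)=\ell^{-2}\int_{I_s}\big(v_1(x,t^+)-v_1(x,t^-)\big)\,dx
\]
yields $|\overline{\partial_2v_1}(s,t)-b(t)|\le\beta(t)$, where
\[
b(t)=\frac{m(t^+)-m(t^-)}{\ell},\qquad\beta(t)=\frac{R(t^+)+R(t^-)}{\ell}.
\]
Here $\|\beta\|\lesssim\ell^{-1}\|R\|\le\ell^{-1}\|\rho\|$. Exchanging the coordinates, we obtain $|\overline{\partial_1v_2}(s,t)-a(s)|\le\alpha_0(s)$ with $\|\alpha_0\|\lesssim\ell^{-1}\|\rho\|$, and $a=0$ if $v_2=0$. Finally, by the Cauchy--Schwarz inequality,
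\[
|\bar\chi-\overline{\partial_2v_1}-\overline{\partial_1v_2}|\le\bar\rho\le\ell^{-1}\|\rho\| .
\]
Thus \eqref{eq:point} and \eqref{eq:small} hold with $\alpha=\alpha_0+\ell^{-1}\|\rho\|$.
\end{proof}

The dichotomy now comes from the bound $|\bar\chi|\le1$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
\textbf{Step 1:} \emph{Application of Lemma \ref{lem:av}.} We take $\chi=\tc_3$, $\ell=\eta^{1/3}$ and
\[
v_i=\tfrac12\Big(\int_Iu_i(y_1,y_2,y_3)\,dy_3-d_iy_i\Big),\qquad i=1,2 .
\]
Then $\partial_iv_i=\frac12(e_{ii}-d_i)$ and $\partial_2v_1+\partial_1v_2=e_{12}$. Hence $\|\rho\|^2\lesssim E_{elast}$, and the right-hand side of \eqref{eq:small} is $\lesssim E$.

\textbf{Step 2:} \emph{One of the two waves is too small to change the phase.} By \eqref{eq:point},
\[
\big(\pm a(s)-\alpha(s)\big)+\big(\pm b(t)-\beta(t)\big)\le1\quad\text{for a.e. }(s,t).
\]
So $A_\pm=\esssup(\pm a-\alpha)$ and $B_\pm=\esssup(\pm b-\beta)$ satisfy $A_++B_+\le1$ and $A_-+B_-\le1$. In particular they are finite, and
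\[
A_++A_-\le1\qquad\text{or}\qquad B_++B_-\le1 .
\]
Assume the latter; the former is symmetric and leads to a function of $y_2$. With $c=\frac12(B_+-B_-)$ we have $\pm(b-c)\le\frac12(B_++B_-)+\beta\le\frac12+\beta$. Using \eqref{eq:point} again,
\begin{equation}\label{eq:half}
|\bar\chi(s,t)-(a(s)+c)|\le\tfrac12+\alpha(s)+2\beta(t)\quad\text{a.e.}
\end{equation}

\textbf{Step 3:} \emph{Conclusion.} Let $f=\sgn(a+c)$. By \eqref{eq:sgn} and \eqref{eq:half}, we have $|\chi-\bar\chi|+\alpha+2\beta\ge\frac12$ a.e.\ on the set $\{\chi\ne f\}$. Chebyshev's inequality and \eqref{eq:small} give
\[
\int_Q|\tc_3-f(y_1)|\,dy=2|\{\chi\neq f\}|\le8\big\||\chi-\bar\chi|+\alpha+2\beta\big\|^2\lesssim E.\qedhere
\]
\end{proof}

\subsection{The Volume Fractions}

This section and the next take place in the periodic setting. Both rely on a standard compatibility condition.

\begin{lem}\label{lem:pot}
We have $\partial_1e_{23}=\partial_2e_{13}$ in $\mathcal D'(\R^2)$. Consequently $(e_{13},e_{23})=\nabla w$ for some $w\in H^1_{loc}(\R^2)$, which need not be periodic.
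\end{lem}

\begin{proof}
The rotation $\omega=\frac12(\partial_1u_2-\partial_2u_1)$ satisfies $\partial_k\omega=\partial_1e_{2k}-\partial_2e_{1k}$ for $k=1,2,3$. The right-hand sides do not depend on $y_3$, so $\nabla\partial_3\omega=0$. Thus $\partial_1e_{23}-\partial_2e_{13}=\partial_3\omega$ is a constant. It is zero because derivatives of periodic functions have mean zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Write $\cov(p,q)=\langle pq\rangle-\langle p\rangle\langle q\rangle$, so that $|\cov(p,q)|\le2\|p\|_{L^\infty}\|q\|_{L^1}$. Since $\tc_1=2(\chi_1+\chi_4)-1$ and $\tc_3=2(\chi_1+\chi_3)-1$,
\[
\tfrac14\cov(\tc_1,\tc_3)=\theta_1-(\theta_1+\theta_4)(\theta_1+\theta_3)=\theta_1(\theta_2+\theta_4)-\theta_4(\theta_1+\theta_3).
\]
Integrating $\partial_1e_{23}=\partial_2e_{13}$ over a period in $y_2$ shows that $\int_Ie_{23}\,dy_2$ does not depend on $y_1$. Hence $\cov(e_{23},f)=0$ for $f=f(y_1)$, and
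\[
|\cov(\tc_1,\tc_3)|=|\cov(\tc_1,\tc_3-f)+\cov(\tc_1-e_{23},f)|\le2D+2E_{elast}^{\frac12}.\qedhere
\]
\end{proof}

\subsection{The Inner Structure}

In the coordinates $(s,t)$ the function $\tc_1$ falls under the special case $v_2=0$ of Lemma \ref{lem:av}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The map $\Phi$ is bilipschitz, preserves area and has Lipschitz constant at most $2$. Both $Q$ and $\Phi^{-1}(Q)$ meet each vertical line over $I$ in an interval of length one. So if $h$ is one-periodic in its second variable, then
\begin{equation}\label{eq:per}
\int_Qh\circ\Phi=\int_Qh=\int_{\Phi^{-1}(Q)}h .
\end{equation}

\textbf{Step 1:} \emph{Application of Lemma \ref{lem:av}.} We take $\chi=\tc_1\circ\Phi$ and $v=(w\circ\Phi,0)$. By the chain rule and Lemma \ref{lem:pot},
\[
\partial_sv_1=(e_{13}-fe_{23})\circ\Phi,\qquad\partial_tv_1=e_{23}\circ\Phi .
\]
The relation $\tc_2=\tc_3\tc_1$ therefore gives
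\[
\rho\le\big(|e_{13}-\tc_2|+|\tc_3-f|+2|e_{23}-\tc_1|\big)\circ\Phi .
\]
As $|\tc_3-f|^2=2|\tc_3-f|$, it follows from \eqref{eq:per} that $\|\rho\|^2\lesssim D+E_{elast}$. Moreover $\Phi(Q)\subset I\times(-1,1)$, whence $\int_Q|\nabla\chi|\le2\int_{\Phi(Q)}|\nabla\tc_1|\lesssim E_{surf}$. Since $a=0$, \eqref{eq:point} and \eqref{eq:small} provide for each $\ell>0$ a function $b=b(t)$ with
\begin{equation}\label{eq:b}
\|\chi-b\|^2\lesssim\ell E_{surf}+\ell^{-2}(D+E_{elast}).
\end{equation}

\textbf{Step 2:} \emph{Conclusion.} Let $g_0(t)=\int_I\chi(s,t)\,ds$ and $g=\sgn g_0$. Both functions are one-periodic and independent of $\ell$. By \eqref{eq:sgn}, and because $g_0$ is the orthogonal projection of $\chi$ onto the functions of $t$,
\[
\|\chi-g\|\le2\|\chi-g_0\|\le2\|\chi-b\| .
\]
Taking the infimum over $\ell$ in \eqref{eq:b} and using \eqref{eq:per} proves \eqref{eq:in1}. Finally,
\[
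\tc_2\circ\Phi-fg=(\tc_3\circ\Phi)(\tc_1\circ\Phi-g)+\big((\tc_3-f)\circ\Phi\big)g .
\]
The last term has norm $(2D)^{1/2}$ in $L^2(\Phi^{-1}(Q))$, so \eqref{eq:in2} follows from \eqref{eq:in1}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:R}.

\subsection{Optimality}

A single thin twin, tilted by an angle comparable to its width, attains the linear bound.

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $\chi_4$ be the indicator of $S=\{0<y_1-hy_2<h\}$ and let $\chi_1=1-\chi_4$. With $p=(0,-4,-4)$, the difference $e^{(4)}-e^{(1)}$ is the symmetric part of $p\otimes(1,0,0)$. Set
\[
u(y)=e^{(1)}y+\varphi(y_1-hy_2)\,p,\qquad\varphi(z)=\min\{\max\{z,0\},h\}.
\]
Then $e-e_0(\tc)$ vanishes outside $S$ and has size $\lesssim h$ in $S$. Thus $E_{elast}\lesssim h^3$ and $E_{surf}\lesssim1$, which gives $E\lesssim h$ for $\eta=h^3$.

Each horizontal section of $Q$ meets $S$ in an interval of length $h$. Hence $\int_Q|\tc_3-f(y_2)|\,dy\ge2h$. For $|y_1|<\frac h4$ the vertical section meets $S$ in $(-\frac12,\frac{y_1}h)$, whose length lies between $\frac14$ and $\frac34$. Hence $\int_Q|\tc_3-f(y_1)|\,dy\ge\frac h2\cdot\frac12=\frac h4$.
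\end{proof}

\end{document}
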